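# Sharp bounds on absent subsequences for words of prescribed length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamson, Fleischmann, Huch, Manea, Sarnighausen-Cahn and Wiedenhöft found the words of universality index $\iota$ with the most and the fewest absent subsequences of length $k$, when the length of the word is unrestricted. We sharpen both bounds by prescribing the length $n$. We determine the largest number of absent subsequences, by an explicit formula, for all alphabets and all $n,\iota,k$. We also find every word attaining this bound in the unrestricted problem. Over two letters we determine the smallest number for all $n,\iota,k$: one Christoffel-type word is optimal for all $k$ simultaneously. Over larger alphabets we determine the smallest number down to about half the length needed previously.

## 1. Known and new results

Let $\Sigma=\{1,\dots,\sigma\}$ with $\sigma\ge2$, and put $d=\sigma-1$. Let $S_k(w)$ be the number of distinct subsequences of length $k$ of $w\in\Sigma^*$. Thus $w$ has $\sigma^k-S_k(w)$ absent subsequences of length $k$. The *(universality) index* of $w$ is the largest $\iota$ with $S_\iota(w)=\sigma^\iota$. Throughout, $\iota\ge1$ and
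$$N=\iota\sigma,\qquad P(w)=\sum_k S_k(w)x^k,\qquad y=1+x .$$
Words of index $\iota$ and length $n$ exist exactly when $n\ge N$. We write $f\preceq g$ if $g-f$ has nonnegative coefficients, and $f\prec g$ if in addition $f\ne g$. The reversal of $w$ is $w^R$.

The *zigzag word* with $\iota$ blocks is
$$Z_\iota=(12\cdots\sigma)(\sigma\cdots21)(12\cdots\sigma)\cdots .$$

### Previous results

To my knowledge, the best bounds in terms of the index are those of Adamson et al. [1]. For $w$ of index $\iota$ and $k>\iota$, they prove
$$S_k(Z_\iota)\ \le\ S_k(w)\ \le\ \sum_{j=0}^{\iota}\binom kj d^{\,k-j}. \tag{1}$$
The case $k=\iota+1$ of the left inequality is due to Kosche, Koß, Manea and Siemer [2]. The paper [1] gives no formula for the left side and leaves open which other words attain it. It shows that the shortest words attaining the right side have length
$$n_0=\iota+(\iota+1)\,d\,(k-\iota).$$

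If only the length is fixed, a prefix of $(12\cdots\sigma)^\infty$ maximises every $S_k$ [3, 4]. Bounds in terms of the length and the number of runs appear in [4, 5, 6]. These results do not take the index into account.

### New results

Let $Z_{\iota,m}$ be $Z_\iota$ with $m$ extra copies of the letter $\sigma$ inserted after its first block. It has length $N+m$. Its index is $\iota$, since the letter $1$ still occurs only $\iota$ times.

Put $Q_0=1$ and, for $i\ge1$,
$$Q_i=\sum y^{\,id-2(c_1+\dots+c_{i-1})},$$
where the sum is over all $(c_1,\dots,c_{i-1})\in\{0,\dots,d\}^{i-1}$ in which adjacent entries have sum at most $d$.

**Theorem 1 (most absent subsequences, for every length).** Every word $w$ of index at least $\iota$ and length $N+m$ satisfies $P(w)\succeq P(Z_{\iota,m})$. Moreover,
$$P(Z_{\iota,m})=\frac{1+(-1)^\iota}{2}+y\sum_{\substack{1\le i\le\iota\\ i\equiv\iota\ (\mathrm{mod}\ 2)}}x^{i-1}Q_i\;+\;\frac{1-x^m}{1-x}\,x^{\iota+1}y^dQ_{\iota-1}. \tag{2}$$
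The series $F_d=\sum_{i\ge0}Q_it^i$ is given by
$$F_0=\frac1{1-t},\qquad F_1=\frac1{1-yt-t^2},\qquad F_d=\frac1{1+y^2-t^2-y^2F_{d-2}}\quad(d\ge2). \tag{3}$$

For $m=0$ this evaluates the left side of (1). The all-zero sequence gives $y^dQ_{\iota-1}\succeq y^{\iota d}$. Hence Theorem 1 **strictly improves the left side of (1) whenever $|w|>N$ and $\iota<k\le|w|$.**

For example, for $\sigma=3$ and $\iota=2$, formula (2) reads
$$1+x(y+y^3+y^5)+(1+x+\dots+x^{m-1})x^3y^4 .$$
At $m=0$ it gives $S_3,S_4,S_5=13,11,5$, the values tabulated in [1].

**Theorem 2 (all extremal words).** Let $\iota<k\le N$ and $h=\min\{\sigma,\lceil (N-k)/2\rceil\}$. A word $w$ of index $\iota$ satisfies $S_k(w)=S_k(Z_\iota)$ if and only if

* $w=\pi_1\cdots\pi_\iota$, where each $\pi_i$ is a permutation of $\Sigma$, and
* $\pi_i^R$ and $\pi_{i+1}$ have the same prefix of length $h$ for every $i<\iota$.

There are exactly $\sigma!\,((\sigma-h)!)^{\iota-1}$ such words.

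In particular, $Z_\iota$ is the only minimiser, up to renaming letters, when $\iota<k\le N-2\sigma+3$.

For the opposite bound, consider first two letters $a,b$. Label the numbers $i/(p+1)$, $1\le i\le p$, by $a$. Label the numbers $j/(q+1)$, $1\le j\le q$, by $b$. Let $C(p,q)$ list the labels in increasing order of the numbers, with $b$ first in each tie. When $p+1$ and $q+1$ are coprime, this is a Christoffel word with its two end letters removed.

**Theorem 3 (fewest absent subsequences, two letters).**

(a) Every word $w$ with $p$ letters $a$ and $q$ letters $b$ satisfies $P(w)\preceq P(C(p,q))$. The two polynomials are equal only if $w$ is $C(p,q)$ or its reversal.

(b) For $n\ge2\iota$, the word $C(\iota,n-\iota)$ has index $\iota$. Every binary word $w$ of length $n$ and index $\iota$ satisfies the sharp bounds
$$P(Z_{\iota,n-2\iota})\preceq P(w)\preceq P(C(\iota,n-\iota)).$$

For general $\sigma$, let $\varphi_g$ be the polynomial whose coefficient of $x^l$ counts the sequences in $\{1,\dots,d\}^l$ with sum at most $g$. In particular, $\varphi_g=0$ for $g<0$.

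**Theorem 4 (fewest absent subsequences, any alphabet).** Let $k>\iota$, and write $n-\iota=g(\iota+1)+r$ with $0\le r\le\iota$. Every word $w$ of length $n$ and index $\iota$ satisfies
$$S_k(w)\le\sum_{j=0}^{\iota-1}\binom kj d^{\,k-j}+[x^{k-\iota}]\,\varphi_g^{\,\iota+1-r}\varphi_{g+1}^{\,r}. \tag{4}$$
This is strictly smaller than the right side of (1) for every $n<n_0$. It is attained whenever
$$n\ge\iota+(\iota+1)\,d\,\left\lceil \frac{k-\iota+1}{2}\right\rceil .$$

The only result on words that we quote is Hébrard's arch factorisation [7]. A word has index $\iota$ exactly when it can be written as
$$w=u_0c_1u_1\cdots c_\iota u_\iota, \tag{5}$$
where each $c_i$ is a letter, the set of letters of $u_{i-1}$ is $\Sigma\setminus\{c_i\}$, and $u_\iota$ misses some letter.

## 2. Two tools

Write $z\sqsubseteq w$ if $z$ is a subsequence of $w$. The *greedy embedding* of $z$ matches each letter as early as possible.

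### Rank sequences

The following coding comes from [1, Section 4]. Let $\nu_w(p,q)$ be the number of distinct letters in positions $p+1,\dots,q$ of $w$. Put
$$J_w(p,s)=\min\{q:\nu_w(p,q)\ge s\},$$
with value $\infty$ if there is no such $q$ or if $p=\infty$. Then $J_w(p,s)\ge p+s$, and $J_w$ is nondecreasing in $p$.

A *rank sequence* $(s_1,\dots,s_k)\in\{1,\dots,\sigma\}^k$ has the *trajectory* $p_0=0$, $p_i=J_w(p_{i-1},s_i)$. The word $w$ *accepts* the sequence if $p_k<\infty$.

The finite values $J_w(p,1)<J_w(p,2)<\cdots$ are the first occurrences after $p$ of the different letters. So finite trajectories are exactly greedy embeddings, and $w$ accepts exactly $S_k(w)$ sequences of length $k$.

**Lemma 5.** If $|v|=|w|$ and $\nu_v\le\nu_w$ on every interval, then $w$ accepts every sequence that $v$ accepts. Hence $P(v)\preceq P(w)$.

*Proof.* We have $J_w\le J_v$. By monotonicity and induction, each point of the trajectory in $w$ is at most the corresponding point in $v$. ∎

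### The contribution of one letter

For a word $u$ and a letter $a$, put $L(ua)=P(ua)-P(u)$. This polynomial counts, by length, the greedy embeddings in $ua$ that end at the last position. Deleting their last letter gives:

(∗) $L(ua)/x$ counts the greedy embeddings in $u$ that end at or after the last $a$ of $u$. If $u$ contains no $a$, it counts all of them, including the empty one.

Part (b) of the next lemma is a form of the standard recurrence for counting subsequences. Part (c) refines the insertion inequality of Hirschberg and Regnier [4].

**Lemma 6.** For all words $u,v$ and letters $a,b$:

(a) $P(uav)-P(uv)=L(ua)\,L(v^Ra)/x$.

(b) $L(uaa)=xL(ua)$, and $L(uba)=L(ua)+xL(ub)$ if $b\ne a$.

(c) $L(ubva)\succeq xL(uva)$.

*Proof.* (a) Suppose $z\sqsubseteq uav$ and $z\not\sqsubseteq uv$. Then $z=z'az''$, where
$$z'\sqsubseteq u,\quad z'a\not\sqsubseteq u,\qquad z''\sqsubseteq v,\quad az''\not\sqsubseteq v .$$
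This factorisation is unique, since $z'$ is the longest prefix of $z$ that embeds in $u$.

Conversely, these conditions imply $z'az''\sqsubseteq uav$. They also imply $z'az''\not\sqsubseteq uv$, because the displayed $a$ can be matched neither in $u$ nor in $v$. The possible words $z'a$ are counted by $L(ua)$, and the possible words $az''$ by $L(v^Ra)$.

(b) This is immediate from (∗).

(c) Let $z$ be a subsequence counted by $L(uva)$. Write $z=z'z''$, where $z'$ is the longest prefix that embeds in $u$. Then $z''\sqsubseteq va$ and $z''\not\sqsubseteq v$. Let $c$ be the first letter of $z''$.

If $z'bc\sqsubseteq ub$, then $z'c\sqsubseteq u$, whether or not $c=b$. This contradicts the choice of $z'$. Therefore $z'b$ is the longest prefix of $z'bz''$ that embeds in $ub$. It follows that $z'bz''$ is counted by $L(ubva)$ and that it determines $z$. So $z\mapsto z'bz''$ is an injection that increases length by one. ∎

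## 3. Proof of Theorem 1

An *inflation* of a word replaces each letter by a nonempty run of that letter. We first reduce to inflations of $Z_\iota$, and then find the cheapest position to inflate.

**Lemma 7.** If $w$ has index at least $\iota$, then some inflation $v$ of $Z_\iota$ satisfies $|v|=|w|$ and $\nu_v\le\nu_w$.

*Proof.* By (5), we can write $w=w_1\cdots w_\iota$, where each piece contains all letters. In each piece, mark the first occurrence of each letter. Let $v_i$ be the inflation of the $i$-th block of $Z_\iota$ that has length $|w_i|$ and whose runs start at the marked positions. Put $v=v_1\cdots v_\iota$. There are three kinds of nonempty interval.

* *The interval lies in one piece.* Its number of letters in $v$ is one plus the number of its marked positions other than its first position. In $w$, those marked positions and the first position carry distinct letters.
* *It meets exactly two pieces.* The letter sets of a suffix of $v_i$ and a prefix of $v_{i+1}$ are nested. So its number of letters in $v$ equals that of one of its two parts, and the first case applies to that part.
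* *It meets at least three pieces.* Then it contains some $w_i$, so it has $\sigma$ letters in $w$. ∎

Let $M$ be the symmetric matrix indexed by $\{0,\dots,d\}$ with
$$M_{e,c}=\begin{cases}y^{\,d-e-c}&\text{if } e+c\le d,\\0&\text{otherwise.}\end{cases}$$
Expanding the matrix power gives $Q_i=(M^i)_{0,0}$.

**Lemma 8.** For $1\le i\le\iota$ and $0\le c\le d$, the prefix $u$ of $Z_\iota$ of length $i\sigma-c$ satisfies $L(u)=x^i(M^i)_{0,c}$.

*Proof.* A greedy embedding cannot skip a block, since every block contains all letters. Suppose its last position in some block is followed by $e$ further positions of that block. Those $e$ letters are also the first $e$ letters of the next block. So in the next block the embedding can use any nonempty subset of the positions $e+1,\dots,\sigma$, and no other positions.

The subsets with largest element $\sigma-c$ have generating polynomial $xM_{e,c}$. The first block behaves as if $e=0$. Multiplying over the blocks proves the claim. ∎

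**Lemma 9.** Put $E=x^{\iota+1}y^dQ_{\iota-1}$. For every factorisation $Z_\iota=uav$ with $a$ a letter,
$$L(ua)\,L(v^Ra)\succeq E,$$
with equality if $|ua|=\sigma$.

*Proof.* Write $|ua|=i\sigma-c$ with $0\le c\le d$. Then $|av|=(\iota+1-i)\sigma-(d-c)$. The word $Z_\iota^R$ is $Z_\iota$ up to renaming letters. By Lemma 8, we must therefore prove
$$(M^i)_{0,c}\,(M^{\iota+1-i})_{d-c,0}\succeq y^d(M^{\iota-1})_{0,0}. \tag{6}$$

For $i=1$, the left side is at least $M_{0,c}M_{d-c,0}(M^{\iota-1})_{0,0}$, which is the right side. Equality holds when $c=0$, because $M_{d,0}$ is the only nonzero entry in row $d$. The case $i=\iota$ of (6) is symmetric.

For $1<i<\iota$, we show that all $f,g\in\{0,\dots,d\}$ satisfy
$$(M^2)_{f,c}\,(M^2)_{d-c,g}\succeq y^d(M^2)_{f,g}. \tag{7}$$
The right side is the sum of $y^{3d-f-g-2e}$ over $0\le e\le\min(d-f,d-g)$. The left side is the sum of $y^{3d-f-g-2(e_1+e_2)}$ over
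$$0\le e_1\le\min(d-f,\,d-c),\qquad 0\le e_2\le\min(c,\,d-g).$$
Given $e$, take $e_1=\min(e,d-c)$ and $e_2=e-e_1$. Both are at most $e$, and $e_2\le c$ because $e\le d$. This injects the terms on the right into equal terms on the left, proving (7).

Multiply (7) by $(M^{i-2})_{0,f}(M^{\iota-1-i})_{g,0}$ and sum over $f,g$ to obtain (6). ∎

**The inequality.** By Lemmas 5 and 7, we may assume that $w$ is an inflation of $Z_\iota$. Build it from $Z_\iota$ by doubling one letter at a time.

Suppose $r$ doublings have been made and the next one is $u'av'\to u'aav'$. By Lemma 6(a) and (b), it increases $P$ by $L(u'a)L(v'^Ra)$. The doubled letter descends from a position of $Z_\iota$, say $Z_\iota=uav$. The words $u',v'$ arise from $u,v$ by $r$ insertions in total. Lemmas 6(c) and 9 give
$$L(u'a)\,L(v'^Ra)\succeq x^rL(ua)\,L(v^Ra)\succeq x^rE .$$
Summing over $r$,
$$P(w)\succeq P(Z_\iota)+(1+x+\dots+x^{m-1})E .$$
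For $Z_{\iota,m}$ we can take $|ua|=\sigma$, $u'=ua^r$ and $v'=v$ at each step. Lemmas 6(b) and 9 then give equality throughout.

**Formula (2).** Let $Z_0$ be the empty word, and set $P(Z_{-1})=0$. For $i\ge1$, write $Z_i=ua$. If $i\ge2$, the last $a$ in $u$ is the first letter of block $i-1$. If $i=1$, then $u$ contains no $a$. In both cases (∗) gives $L(Z_i)/x=P(u)-P(Z_{i-2})$. By Lemma 8,
$$P(Z_i)-P(Z_{i-2})=(1+1/x)\,L(Z_i)=y\,x^{i-1}Q_i .$$
Telescoping gives $P(Z_\iota)$, and hence (2).

**Formula (3).** The series $F_d$ counts closed walks at $0$, where a step $e\to c$ has weight $tM_{e,c}$. This also makes sense for $d=0$. Thus $F_d=1/(1-G_d)$, where $G_d$ counts nonempty closed walks with no interior $0$. Directly, $G_0=t$ and $G_1=yt+t^2$.

Let $d\ge2$. The state $d$ is adjacent only to $0$. So the only walk counted by $G_d$ that visits $d$ is $(0,d,0)$, of weight $t^2$. In every other such walk, subtract $1$ from each interior state. This is a bijection onto all nonempty closed walks at $0$ for the parameter $d-2$, and it divides the weight by $y^2$. Hence $G_d=t^2+y^2(F_{d-2}-1)$, which proves (3). ∎

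## 4. Proof of Theorem 2

By the strictness noted after Theorem 1, equality forces $|w|=N$. By (5), $w$ is then a product $\pi_1\cdots\pi_\iota$ of permutations, which we call blocks.

Write $Z=Z_\iota$. For any such product, Lemma 7 gives $\nu_Z\le\nu_w$. By Lemma 5, $S_k(w)=S_k(Z)$ holds exactly when $Z$ accepts every rank sequence of length $k$ that $w$ accepts.

**Sufficiency.** If $h=\sigma$, then $w$ is $Z$ up to renaming. Otherwise $N-k\le2h$, so every step of a finite $k$-step trajectory advances by at most $2h+1$. It therefore suffices to show that $\nu_w=\nu_Z$ on intervals of length at most $2h+1$.

This is clear for an interval that lies in one block or contains a whole block. Any other interval consists of the last $l$ positions of one block and the first $l'$ positions of the next, with $\min(l,l')\le h$. By hypothesis, the letters of the shorter part all occur in the longer part. Both words thus have $\max(l,l')$ letters in the interval.

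**Necessity.** Suppose the longest common prefix of $\pi_i^R$ and $\pi_{i+1}$ has length $e<h$. Then $2e+1\le N-k$. Also $e\le\sigma-2$, since two permutations cannot differ in just one position.

Put $p=i\sigma-e-1$ and $q=i\sigma+e+1$. Positions $p+1,\dots,q$ of $w$ spell $c\,z^Rz\,c'$, where $z$ consists of $e$ distinct letters and $c\ne c'$ are letters not in $z$. Hence
$$J_w(p,e+2)=q,\qquad J_Z(p,e+2)=q+1 .$$

The set $\{p,q\}\cup\{j\sigma:1\le j\le\iota,\ j\ne i\}$ has $\iota+1$ elements and contains $N$. Enlarge it to a set of $k$ positions that avoids the $2e+1$ positions strictly between $p$ and $q$. This is possible since $\iota+1\le k\le N-2e-1$.

Traverse this set in increasing order, starting from $0$. Every step other than $p\to q$ covers an interval inside one block. In both words, such a step is greedy and its rank equals its length. So the set is a trajectory in $w$.

In $Z$, the same rank sequence reaches $p$ and then $q+1$. Its remaining ranks sum to $N-q$, so $Z$ does not accept it. Thus $S_k(w)>S_k(Z)$.

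Finally, there are $\sigma!$ choices for $\pi_1$ and $(\sigma-h)!$ choices for each later block. ∎

## 5. Proof of Theorem 4

For $g_0,\dots,g_\iota\ge0$, cut a prefix of $(12\cdots d)^\infty$ into consecutive pieces of these lengths, and insert the letter $\sigma$ between consecutive pieces. Call the result $V(g_0,\dots,g_\iota)$.

**Lemma 10.** If $w$ has the factorisation (5), then $P(w)\preceq P(V(|u_0|,\dots,|u_\iota|))$.

*Proof.* Call the second word $V$, and consider an interval of length $l$.

* If it contains no position of a $c_i$, it has at most $\min(l,d)$ letters in $w$ and exactly that many in $V$.
* If it contains one such position, it has $\min(l,\sigma)$ letters in $V$, the largest possible number.
* If it contains at least two, it contains a whole piece of length at least $d$. So it has $\sigma$ letters in $V$.

Now apply Lemma 5. ∎

**Lemma 11.** For integers $e\le f$, we have $\varphi_e\varphi_{f+1}\preceq\varphi_{e+1}\varphi_f$.

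*Proof.* The claim is trivial for $e<0$. Otherwise we use induction on $e+f$.

For $g\ge0$, splitting off the first entry of a sequence gives $\varphi_g=1+x(\varphi_{g-1}+\dots+\varphi_{g-d})$. Hence $\varphi_{g+1}=y\varphi_g-x\varphi_{g-d}$, and
$$\varphi_{e+1}\varphi_f-\varphi_e\varphi_{f+1}=x\,(\varphi_e\varphi_{f-d}-\varphi_{e-d}\varphi_f).$$
The numbers $e$ and $f-d$ lie between $e-d$ and $f$, and the two pairs have the same sum. So the first pair arises from the second by repeatedly moving both entries one step towards each other. By induction, no such move decreases any coefficient of the product. ∎

**The bound.** In a factor of $(12\cdots d)^\infty$, a step of rank $s\le d$ advances by $s$. So a factor of length $g$ has subsequence polynomial $\varphi_g$.

It follows that the subsequences of $V(g_0,\dots,g_\iota)$ containing all $\iota$ letters $\sigma$ are counted by $x^\iota\prod_i\varphi_{g_i}$. When $\sum_i g_i=n-\iota$, Lemma 11 gives
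$$\prod_i\varphi_{g_i}\preceq\varphi_g^{\,\iota+1-r}\varphi_{g+1}^{\,r}.$$
For each $j<\iota$, there are only $\binom kjd^{k-j}$ words of length $k$ with $j$ letters $\sigma$. Together with Lemma 10, this proves (4).

**Strictness.** We have $\varphi_g\preceq\varphi_{g+1}\preceq(1-dx)^{-1}$ and
$$[x^{k-\iota}](1-dx)^{-\iota-1}=\binom k\iota d^{\,k-\iota}.$$
If $n<n_0$, then $g<d(k-\iota)$, so $[x^{k-\iota}]\varphi_g<d^{k-\iota}$. The factor $\varphi_g$ occurs in (4), and all factors have constant term $1$. So (4) is strictly below the right side of (1).

**Attainment.** Put $h=\lceil(k-\iota+1)/2\rceil$. The hypothesis says that $g\ge dh$. Take $V$ with $r$ pieces of length $g+1$ and the others of length $g$. It has index $\iota$, and each piece contains every word of length at most $h$ over $\{1,\dots,d\}$ as a subsequence.

It remains to show that $V$ contains every word $z$ of length $k$ with $j<\iota$ letters $\sigma$. The other $k-j\ge1$ letters of $z$ form segments separated by the letters $\sigma$. These segments can be cut into parts of length at most $h$ with at most $\lfloor(k-j-1)/h\rfloor$ cuts in total. Since
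$$k-j=(k-\iota+1)+(\iota-1-j)\le(\iota-j+1)h,$$
at most $\iota-j$ cuts are needed.

Insert a letter $\sigma$ at each cut. The new word has at most $\iota$ letters $\sigma$, and all its segments have length at most $h$. So it embeds in $V$, and hence so does $z$. ∎

## 6. Proof of Theorem 3

We show that certain swaps of adjacent letters increase $P$ coefficientwise, and then classify the words that admit no such swap.

The determinant argument is modelled on Ramharter's treatment of extremal continuants [8], and a related balancing move appears in [5]. The forbidden patterns are a finite version of Markoff's condition, which characterises balanced bi-infinite words [9]. At $x=1$, recurrence (8) below is a product of elementary matrices, for whose spectral radius balanced words are known to be extremal [10]. Here we need an inequality for each coefficient.

Introduce an end marker $\#$, ordered by $b<\#<a$. A *defect* of $w\in\{a,b\}^*$ is a factor of $\#w\#$ of one of the forms
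$$e\,z\,ab\,z^Rf\ \text{ with } e>f,\qquad e\,z\,ba\,z^Rf\ \text{ with } e<f,$$
where $z\in\{a,b\}^*$ and $e,f\in\{a,b,\#\}$. Being free of defects is preserved by reversal and by exchanging $a$ and $b$.

**Lemma 12.** Swapping the two central letters of a defect of $w$ gives a word $w'$ with $P(w)\prec P(w')$.

*Proof.* Put $\alpha(u)=L(ua)$ and $\beta(u)=L(ub)$. Both are $\succ0$, and both equal $x$ for the empty word $\varepsilon$. By Lemma 6(b), appending $a$ or $b$ to $u$ acts, respectively, by
$$(\alpha,\beta)\mapsto(x\alpha,\ \beta+x\alpha),\qquad(\alpha,\beta)\mapsto(\alpha+x\beta,\ x\beta). \tag{8}$$
Compare each of $uabv^R$ and $ubav^R$ with $ubv^R$, using Lemma 6(a). This gives
$$P(uabv^R)-P(ubav^R)=\frac{\alpha(u)\alpha(vb)-\alpha(ub)\alpha(v)}x=\alpha(u)\beta(v)-\beta(u)\alpha(v).$$
Call this polynomial $\omega(u,v)$. Both maps in (8) have determinant $x$, so $\omega(uz,vz)=x^{|z|}\omega(u,v)$.

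Put $\delta=\alpha-\beta$. By (8), $\delta(ua)\prec0$ and $\delta(ub)\succ0$, while $\delta(\varepsilon)=0$.

By reversal, it suffices to treat a defect of the first form. Then $w=uz\,ab\,z^Rv^R$, where $e$ and $f$ are the last symbols of $\#u$ and $\#v$. Since $e>f$, we have $\delta(u)\preceq0\preceq\delta(v)$, and they are not both zero. Hence
$$P(w)-P(w')=x^{|z|}\big(\delta(u)\beta(v)-\beta(u)\delta(v)\big)\prec0 .\qquad ∎$$

Let $\mathcal C(p,q)=\{C(p,q),C(p,q)^R\}$. The reflection $t\mapsto1-t$ shows that $C(p,q)^R$ is obtained by putting $a$ first in each tie. So exchanging the two letters maps $\mathcal C(p,q)$ to $\mathcal C(q,p)$. By definition,
$$\text{the $i$-th $a$ of $C(p,q)$ is preceded by exactly }\left\lfloor \frac{i(q+1)}{p+1}\right\rfloor\text{ letters }b. \tag{9}$$

**Lemma 13.** A defect-free word $w$ with $p$ letters $a$ and $q$ letters $b$ lies in $\mathcal C(p,q)$.

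*Proof.* We use induction on $|w|$. The claim is clear if $p=0$ or $q=0$. It holds for alternating words, since $C(p,p)=(ba)^p$ and $C(p,p+1)=(ba)^pb$. Exchanging letters if necessary, we may therefore assume that $p\ge1$ and that $w$ contains $bb$. Write
$$w=b^{g_0}ab^{g_1}\cdots ab^{g_p}.$$

*Step 1: every $g_i$ is positive.* Suppose not. Choose $i,j$ with $g_i=0$, $g_j\ge2$ and $l=|i-j|$ minimal. After a reversal if necessary, $i<j$. The exponents strictly between $i$ and $j$ all equal $1$. Thus $\#w\#$ contains $e(ab)^lb$ with $e\in\{a,\#\}$, where the final $bb$ begins $b^{g_j}$.

Read $\#w\#$ outwards in both directions from the last displayed $ab$. The left reading begins with $(ba)^{l-1}e$. The right reading $\rho$ begins with $b$. Both readings end in $\#$, so neither is a proper prefix of the other. As there is no defect, $\rho$ is lexicographically at least the left reading.

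Since $e>b$, the word $\rho$ differs from $(ba)^{l-1}b$, and it has the larger symbol at the first difference. As $a$ is the largest symbol, this happens at the place of a $b$. So $\rho$ begins with $(ba)^te'$, where $e'\in\{a,\#\}$ and $t\le l-1$. Also $t\ge1$, because $\rho$ begins with $b$. Then $g_{j+t}=0$, contradicting the minimality of $l$.

*Step 2: shorten every $b^{g_i}$ by one letter.* Let $\theta$ be the substitution $a\mapsto ab$, $b\mapsto b$, and put $\widehat z=b\,\theta(z)$. This operation adds one to every exponent in the above form of a word, so it commutes with reversal. By Step 1, $w=\widehat v$ for a word $v$ with $p$ letters $a$ and $q-p-1$ letters $b$.

If $ezf$ is a factor of $\#v\#$, where $e,f$ are single symbols, then $e\widehat zf$ is a factor of $\#w\#$. Indeed, in $\#b\,\theta(v)\#$ the corresponding occurrence of $\theta(z)$ is preceded by $eb$ and followed by $f$. Moreover,
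$$\widehat{z\,ab\,z^R}=\widehat z\;ab\;\widehat z^{\,R},\qquad \widehat{z\,ba\,z^R}=\widehat z\;ba\;\widehat z^{\,R}.$$
So a defect of $v$ would give a defect of $w$. By induction, $v\in\mathcal C(p,q-p-1)$.

By (9), the operation $z\mapsto\widehat z$ sends $C(p,q-p-1)$ to $C(p,q)$. Therefore $w\in\mathcal C(p,q)$. ∎

**Proof of (a).** Starting from $w$, apply Lemma 12 as long as there is a defect. Each swap keeps the letter counts and strictly increases $P$, so the process stops. By Lemma 13, it stops at $C(p,q)$ or its reversal, and these have the same polynomial. If $w\notin\mathcal C(p,q)$, at least one swap is made.

**Proof of (b).** Let $w$ be binary, of length $n$ and index $\iota$. The lower bound is Theorem 1. By Lemma 10, $P(w)\preceq P(V)$ for a word $V$ of length $n$ in which one letter occurs exactly $\iota$ times. By (a), $P(V)\preceq P(C(\iota,n-\iota))$.

In particular, $S_\iota(C(\iota,n-\iota))\ge S_\iota(w)=2^\iota$. Since $a^{\iota+1}$ is absent from $C(\iota,n-\iota)$, its index is exactly $\iota$. ∎

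## 7. What remains open

For $\sigma\ge3$ and lengths below the attainment range of Theorem 4, we do not determine the maximum of $S_k$ in general. The bound (4) still holds there, and Lemma 10 reduces the problem to choosing the $\iota+1$ integers $g_i$.
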